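\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\MISR}{\textsf{MISR}}
\newcommand{\MWISR}{\textsf{MWISR}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\st}{\operatorname{star}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Coarsen}{\mathrm{Coarsen}}

\title{A Faster Approximation Scheme for\\ Maximum Weight Independent Set of Rectangles}
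\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ weighted axis-parallel rectangles, we seek a heaviest subset of pairwise disjoint ones. The fastest known $(1-\eps)$-approximation algorithms take time $2^{\poly(\log n/\eps)}$ for general weights (Adamaszek and Wiese) and $n^{O((\log\log n/\eps)^4)}$ for unit weights (Chuzhoy and Ene). We give a deterministic $(1-\eps)$-approximation algorithm for general weights that runs in time $n^{O((\log\log n)^2/\eps)}$ whenever $\eps\ge 1/\log n$. For smaller $\eps$, one factor $\log\log n$ becomes $\log(1/\eps)$. This improves both bounds and answers a question of Chuzhoy and Ene. The main tool is a partitioning theorem whose cuts follow a coarse grid, apart from a few heavy rectangles that are named explicitly.
\end{abstract}

\section{Introduction}

The input to the Maximum Weight Independent Set of Rectangles (\MWISR) problem is a set $\cR$ of $n$ axis-parallel rectangles with positive weights. A subset of $\cR$ is \emph{independent} if its members are pairwise disjoint, and the task is to find an independent set of largest total weight. We write \MISR\ for the case of unit weights. The problem is NP-hard~\cite{FPT81}, and it is open whether it has a polynomial-time approximation scheme (PTAS), even for unit weights.

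Adamaszek and Wiese~\cite{AW13} (see also~\cite{Har14,AHW19}) gave a quasi-polynomial time approximation scheme (QPTAS) for \MWISR, with running time $2^{\poly(\log n/\eps)}$. Chuzhoy and Ene~\cite{CE16} reduced the time to $n^{O((\log\log n/\eps)^4)}$ for \MISR. Their discretization fails in the presence of heavy rectangles, and they asked whether the result extends to general weights. To our knowledge, these have remained the fastest schemes for the two problems. We answer their question, with an algorithm that is also faster for unit weights.

\paragraph{Other related work.}
In polynomial time, Mitchell~\cite{Mit21} obtained the first constant-factor approximation for \MISR. The best known factor is $2+\eps$, due to G\'alvez et al.~\cite{GKM21} and recently matched by a simpler algorithm of Gajjala, Raman and Ray~\cite{GRR26}. For \MWISR\ the best known factor is $O(\log\log n)$~\cite{CW21}. Approximation schemes whose running time is exponential in the cardinality of the solution were given by Grandoni, Kratsch and Wiese~\cite{GKW19} for unit weights, and by Cslovjecsek, Pilipczuk and W\k{e}grzycki~\cite{CPW22} for general weights. Under Gap-ETH, even unit squares admit no PTAS with running time $n^{\gamma/\eps}$, for some constant $\gamma>0$~\cite{CKO26}.

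\paragraph{Our Results and Techniques.}
We prove the following.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $n$ axis-parallel rectangles with arbitrary positive weights and $0<\eps<1$, finds an independent set of weight at least $(1-\eps)$ times the optimum in time
\[
n^{O\left(\eps^{-1}\cdot\log\log n\,\cdot\,\log(\eps^{-1}\log n)\right)}.
\]
In particular, for $\eps\ge1/\log n$ the running time is $n^{O((\log\log n)^2/\eps)}$.
\end{theorem}

We first recall the earlier schemes. A region with about $L$ corners can be cut into a constant number of such regions, each holding at most half of the solution, while destroying an $O(1/L)$ fraction of its weight. The recursion has depth about $\log n$, so one takes $L\approx\log n/\eps$ and runs a dynamic program over all regions with that many corners.

Chuzhoy and Ene save time by giving the regions short descriptions. They use $O(\log\log n)$ levels. Once every $2^{-i}\log n$ steps, level $i$ simplifies the region until it has about $\Lambda2^i$ corners, for a parameter $\Lambda$. It then fits to this region a grid with roughly $n^{O(2^{-i})}$ lines, on which the following cuts are drawn. A region is thus described by one ancestor per level, each drawn on the grid of the previous one. Every level costs about $\Lambda\log n$ bits and destroys an $O(1/\Lambda)$ fraction of the solution. We keep this hierarchy and run it with $\Lambda=\Theta(\log\log n/\eps)$. For unit weights, our gain in the exponent comes from this tighter accounting, which a single schedule for $L$ makes short.

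Weights require a new partitioning theorem. A cut that passes through a heavy rectangle may destroy far more than a $1/L$ fraction of the weight. A cut that goes around it must name it, since its sides are off the grid, and this costs $\log n$ bits. We cannot afford either option for all heavy rectangles on the cut, so we combine them. Call a rectangle \emph{heavy} if it carries at least a $1/L^2$ fraction of the current weight. For any $K$, our cut names $O(K)$ heavy rectangles, and destroys an $O(1/K)$ fraction of the \emph{heavy} weight plus an $O(1/L)$ fraction of the total weight. The current weight halves at each step, so a rectangle is heavy during only $O(\log L)$ steps. Hence $K=O(\eps^{-1}\log L)$ suffices.

The theorem is proved with a planar separator with vertex costs~\cite{GM90,Dji00}, in which a heavy rectangle costs the square root of its share of the heavy weight. The planar graph comes from a random-sampling decomposition, as in~\cite{Har14,CE16}. Instead of aligning this decomposition with the grid, we keep only the grid vertices inside each of its pieces. Representing a rectangle by its grid vertices, and planarizing the resulting adjacency graph with an extra vertex in each cell, are ideas we take from~\cite{GKW19,CPW22}, where they are applied to the rectangles of a solution.

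\paragraph{Future directions.}
Our algorithm is not a PTAS. One factor $\log\log n$ in the exponent arises because the losses of the levels add up, and the other because their descriptions do. We do not know how to remove either.

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:partitions} proves the partitioning theorem. Section~\ref{sec:outline} describes the dynamic program, and Section~\ref{sec:qptas} proves Theorem~\ref{thm:main}. Three auxiliary proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelims}

Logarithms are to base $2$, and we assume $n\ge16$. Rectangles are open, $w(\cdot)$ denotes total weight, and $\opt$ is the weight of an optimal solution. Running times count arithmetic operations. We use as a black box a deterministic polynomial-time algorithm $\cA$ that approximates \MWISR\ within a factor $\alpha=O(\log n)$~\cite{KMP98,BDMR01}.

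\paragraph{Canonical Instances.}
Sort the $2n$ vertical sides by $x$-coordinate, putting right sides before left sides in a tie, and replace each coordinate by its rank. Do the same for the horizontal sides. This does not change which rectangles intersect.

Let $m=2n+1$ and $B=\{1,\dots,m\}^2$. The elements of $B$ are \emph{pixels}, and its first and last rows and columns form its \emph{border}. A \emph{box} is a nonempty product of two intervals of integers. We identify the rectangle $(x,x')\times(y,y')$ with the box $\{x+1,\dots,x'\}\times\{y+1,\dots,y'\}$. No input rectangle meets the border. Moreover, the line between two consecutive columns, or two consecutive rows, contains a side of at most one input rectangle.

\paragraph{Regions and Corners.}
A \emph{region} is any set of pixels that avoids the border. It need not be connected. For $A\subseteq B$ and $1\le x,y<m$, let
\begin{equation}\label{eq:corner}
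\partial A(x,y)=1_A(x,y)-1_A(x+1,y)-1_A(x,y+1)+1_A(x+1,y+1).
\end{equation}
The position $(x,y)$ is a \emph{corner} of $A$ if $\partial A(x,y)\ne0$, and $\kappa(A)$ denotes the number of corners.

\paragraph{Grids.}
A \emph{grid} $G=(X,Y)$ consists of a set $X$ of columns and a set $Y$ of rows, both containing $1$ and $m$. Its \emph{size} is $\max\{|X|,|Y|\}$ and its \emph{vertices} are the pixels of $X\times Y$. We write $G'\subseteq G$ if $G'$ uses only columns and rows of $G$.

A \emph{cell} is a box $[x,x']\times[y,y']$, where $x<x'$ are consecutive in $X$ and $y<y'$ are consecutive in $Y$. Neighboring cells share a side. The four pixels in~\eqref{eq:corner} lie in exactly one common cell, and we say that this cell \emph{contains the position} $(x,y)$. A \emph{strip} is the set of all pixels strictly between two consecutive columns of $X$, or two consecutive rows of $Y$, provided this set is nonempty. A box is \emph{fat} if it contains a vertex. A box that is not fat lies in a strip.

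For a column $x$, let $N_X(x)=\{x\}$ if $x\in X$. Otherwise let $N_X(x)$ consist of the nearest column of $X$ on each side of $x$. Define $N_Y$ likewise. The \emph{anchors} of a pixel $p=(x,y)$ are the vertices in $N(p)=N_X(x)\times N_Y(y)$. For a set $V$ of vertices, $\st(V)$ is the set of pixels with an anchor in $V$. The following facts hold one coordinate at a time.

\begin{observation}\label{obs:anchors}
(a) The anchors of a pixel are vertices of every cell containing it.
(b) A fat box that contains a pixel also contains one of its anchors.
(c) A box contains none, one, two adjacent, or all four of the vertices of a cell. It contains exactly one vertex of at most four cells.
\end{observation}

\paragraph{Alignment.}
A \emph{$G$-box} is a box whose extreme columns and rows belong to $G$. A region $P$ is \emph{aligned} with $G$ if $B\setminus P$ is a union of $G$-boxes. The next claim is proved in Appendix~\ref{app:prelims}.

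\begin{claim}\label{claim:align}
(a) If $P$ is aligned with $G$ and $V\subseteq P$ is a set of vertices, then $\st(V)\subseteq P$, and $\st(V)$ is aligned with $G$.

(b) For every region $P$, one can efficiently compute a grid $G_P$ of size at most $2\kappa(P)+2$, such that $P$ is aligned with a grid $G$ if and only if $G_P\subseteq G$.

(c) At most $(16g^2+1)^z$ regions with at most $z$ corners are aligned with a given grid of size $g$. They can be listed in time $(16g^2+1)^z\poly(n)$.
\end{claim}

\paragraph{Sub-Instances and Decompositions.}
A \emph{sub-instance} is a pair $s=(P,\cH)$, where $P$ is a region and $\cH\subseteq\cR$ is an independent set of \emph{pinned} rectangles. Its \emph{free space} is $Q(s)=P\setminus\bigcup\cH$. Let $\cR(s)$ be the set of input rectangles contained in $Q(s)$, and let $\opt(s)$ be the largest weight of an independent subset of $\cR(s)$. The \emph{complexity} of $s$ is
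\[
\sigma(s)=\kappa(P)+\kappa(Q(s))+|\cH|.
\]
We say that $s$ is \emph{aligned} with $G$ if $P$ is aligned with $G$ and every pinned rectangle is fat. Then $s$ is also aligned with every grid containing $G$. The original instance is the sub-instance $s^*$ whose region is $B$ minus its border and that has no pinned rectangles. Its complexity is $8$.

\begin{definition}
A \emph{decomposition} of $s$ is a tuple $(\cJ;s_1,\dots,s_p)$, where $\cJ\subseteq\cR$ and the $s_j$ are sub-instances, such that the rectangles of $\cJ$ and the sets $Q(s_j)$ are pairwise disjoint subsets of $Q(s)$. We allow $p=0$.
\end{definition}

\section{Balanced Partitions of \MWISR\ Instances}\label{sec:partitions}

We need two tools. The first is a weighted form of the Clarkson--Shor moment bound~\cite{CS89,CF90}. We prove it in Appendix~\ref{app:tiles}.

\begin{lemma}\label{lem:tiles}
Let $Q$ be a region, let $\cI\subseteq\cR$ be an independent set of weight $W>0$ whose members lie in $Q$, and let $r\ge\max\{1,\kappa(Q)\}$. There are a set $\cI'\subseteq\cI$, containing every member of weight at least $W/r$, and a partition $\cT$ of $Q\setminus\bigcup\cI'$ into boxes, such that
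\[
|\cI'|+|\cT|=O(r)\qquad\text{and}\qquad\sum_{T\in\cT}w_T^2=O(W^2/r).
\]
Here $w_T$ is the total weight of the members of $\cI$ that meet $T$.
\end{lemma}

The second is the planar separator theorem with vertex costs.

\begin{theorem}[Djidjev~\cite{Dji00}; see also~\cite{GM90}]\label{thm:sep}
Let $\Gamma$ be a planar graph whose vertices have costs $\gamma(v)\ge0$ and masses $\mu(v)\ge0$. There is a set of vertices of total cost $O\big((\sum_v\gamma(v)^2)^{1/2}\big)$ whose removal leaves only components with at most $2/3$ of the total mass.
\end{theorem}

We now state the partitioning theorem. It is purely existential.

\begin{theorem}\label{thm:partition}
There are absolute constants $c,q\ge2$ with the following property. Let $L,K\ge1$, and let $s=(P,\cH)$ be a sub-instance aligned with a grid $G$, with $\sigma(s)\le L^2$ and $|\cH|\le K^2$. Let $\cI\subseteq\cR(s)$ be an independent set of weight $W>0$, whose members contained in any one strip of $G$ weigh at most $\theta$ in total. Call $R\in\cI$ \emph{heavy} if $w(R)\ge W/L^2$, and let $W^{\mathrm{hv}}$ be the total weight of the heavy rectangles.

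Then $s$ has a decomposition $(\cJ;s_1,\dots,s_p)$ with $p\le q$, $\cJ\subseteq\cI$ and $|\cJ|\le cK$, such that every $s_j=(P_j,\cH_j)$ is aligned with $G$ and, writing $\cI_j=\cI\cap\cR(s_j)$:
\begin{enumerate}
\item[(i)] $|\cI_j|\le|\cI|/2$ and $w(\cI_j)\le W/2$ for all $j$;
\item[(ii)] $\sigma(s_j)\le\sigma(s)/4+cL$ and $|\cH_j|\le|\cH|/2+cK$ for all $j$;
\item[(iii)] $\displaystyle W-w(\cJ)-\sum_jw(\cI_j)\le c\left(\frac WL+\frac{W^{\mathrm{hv}}}K+L^2\theta\right)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $Q=Q(s)$, and apply Lemma~\ref{lem:tiles} with $r=L^2$. Call the members of $\cT\cup\cI'\cup\cH$ \emph{pieces}. There are $O(L^2)$ pieces, and they are pairwise disjoint boxes. The unpinned ones partition $Q$, and every heavy rectangle is a piece.

\medskip\noindent\textbf{Step 1: the planar graph.}
The graph $\Gamma$ has a node for each fat piece and a node for each cell. Two pieces are adjacent if they contain vertices that are consecutive on a grid column or row. A cell is adjacent to every piece that contains exactly one of its vertices.

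This graph is planar. Indeed, take the plane grid graph on the vertices of $G$, and join a new node in each cell to the four vertices of that cell. Contracting the vertices inside each fat piece, which form a connected set, gives a planar graph containing $\Gamma$.

A fat piece $A$ has cost $\gamma(A)=1/L+\gamma'(A)$, where
\[
\gamma'(A)=\begin{cases}
L\,w_A/W&\text{if }A\in\cT,\\
\sqrt{w(A)/W^{\mathrm{hv}}}&\text{if }A\in\cI'\text{ is heavy},\\
0&\text{if }A\in\cI'\text{ is not heavy},\\
1/K&\text{if }A\in\cH.
\end{cases}
\]
By Lemma~\ref{lem:tiles} and the bound $|\cH|\le K^2$, we have $\sum_A\gamma(A)^2=O(1)$. The cost of a cell is the sum of the costs of its neighbors. A cell has at most four neighbors, and a piece is adjacent to at most four cells by Observation~\ref{obs:anchors}(c). So the squared costs of the cells sum to at most $16\sum_A\gamma(A)^2=O(1)$.

We balance four measures on the fat pieces:
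\begin{itemize}
\item $\mu_1(A)$ and $\mu_2(A)$ are the number and the weight of the rectangles of $\cI$ whose lower-left pixel has an anchor in $A$;
\item $\mu_3(A)$ is the number of cells that contain a corner of $Q$ and have a vertex in $A$;
\item $\mu_4(A)$ is $1$ if $A$ is pinned and $0$ otherwise.
\end{itemize}
Their totals are at most $4|\cI|$, $4W$, $4\kappa(Q)$ and $|\cH|$, respectively. Scale each nonzero measure to total $1$, and let $\mu$ be the sum of the scaled measures. Cells have mass $0$.

\medskip\noindent\textbf{Step 2: the separator.}
Let $\eta=10^{-4}$. Apply Theorem~\ref{thm:sep} repeatedly to the components of mass greater than $\eta/2$, until none remains. This takes a constant number of applications, so the set $\cS^+$ of removed nodes has cost $O(1)$. Merge the remaining components greedily into $p\le q=8/\eta+1$ \emph{groups}, each of mass at most $\eta$.

Let $\cS$ consist of the pieces in $\cS^+$ and the pieces adjacent to a cell in $\cS^+$. Remove the pieces of $\cS$ from the groups. By the choice of the cell costs,
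\begin{equation}\label{eq:cost}
\sum_{A\in\cS}\gamma(A)=O(1).
\end{equation}
If two pieces contain vertices of the same cell, then either they are adjacent, or each contains exactly one vertex of the cell and both are adjacent to it. Therefore:
\begin{quote}
($*$) Two pieces outside $\cS$ that contain vertices of the same cell belong to the same group.
\end{quote}

Let $\cJ$ consist of the heavy rectangles in $\cS$ of weight at least $W^{\mathrm{hv}}/K^2$. Each of them costs at least $1/K$. Thus~\eqref{eq:cost} gives
\begin{equation}\label{eq:counts}
|\cS|=O(L),\qquad|\cS\cap\cH|+|\cJ|=O(K),\qquad\sum_{T\in\cS\cap\cT}w_T=O(W/L).
\end{equation}
Every other heavy rectangle $R\in\cS$ satisfies $w(R)\le\gamma'(R)\,W^{\mathrm{hv}}/K$. So these rectangles weigh $O(W^{\mathrm{hv}}/K)$ in total.

\medskip\noindent\textbf{Step 3: the decomposition.}
Let $V_j$ be the set of grid vertices in the unpinned pieces of group $j$, and let $P_j=\st(V_j)$. Let $\cH_j$ consist of $\cJ$, of $\cS\cap\cH$, and of the pinned pieces of group $j$. Put $s_j=(P_j,\cH_j)$ and $Q_j=Q(s_j)$.

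Since $V_j\subseteq P$, Claim~\ref{claim:align}(a) shows that $P_j\subseteq P$ and that $P_j$ is aligned with $G$. The members of $\cH_j$ are fat pieces, so $s_j$ is a sub-instance aligned with $G$. By Observation~\ref{obs:anchors}(a) and ($*$), no cell meets two different sets $P_j$. In particular, these sets are pairwise disjoint.

Suppose that $H\in\cH$ contains a pixel of $P_j$. Being fat, $H$ contains an anchor of this pixel, and another anchor lies in $V_j$. By ($*$), $H$ belongs to $\cS$ or to group $j$, so $H\in\cH_j$. Hence $Q_j\subseteq Q$. Also, $Q_j$ avoids the rectangles of $\cJ$ by definition. So $(\cJ;s_1,\dots,s_p)$ is a decomposition of $s$.

Write $\mu_a(j)$ for the total of $\mu_a$ over group $j$. The lower-left pixel of each rectangle in $\cI_j$ has an anchor in $V_j$. Therefore $|\cI_j|\le\mu_1(j)\le4\eta|\cI|$ and $w(\cI_j)\le\mu_2(j)\le4\eta W$, which proves~(i). The bound on $|\cH_j|$ in~(ii) follows from $\mu_4(j)\le\eta|\cH|$ and~\eqref{eq:counts}.

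\medskip\noindent\textbf{Step 4: the complexity.}
Fix $j$. A cell with no vertex in $V_j$ is disjoint from $P_j$, so it contains no corner of $P_j$ or $Q_j$. Call a cell with a vertex in $V_j$ \emph{special} if it contains a corner of $Q$, or if some piece in $\cS\cup\cH_j$ contains exactly one of its vertices. There are at most $\mu_3(j)+4\mu_4(j)+4|\cS|$ special cells.

Consider a cell $C=[x,x']\times[y,y']$ that has a vertex in $V_j$ and is not special. For a set $A$, put
\[
\Delta(A)=1_A(x,y)-1_A(x',y)-1_A(x,y')+1_A(x',y').
\]
This is the sum of $\partial A$ over the positions in $C$, so $\Delta(Q)=0$. By Observation~\ref{obs:anchors}(c), $\Delta(A)=0$ for every $A\in\cS$. By ($*$), on the four vertices of $C$ we have
\[
1_{V_j}=1_Q-\sum_{A\in\cS\setminus\cH}1_A .
\]
Hence $\Delta(V_j)=0$, so $V_j$ contains either all four vertices of $C$ or exactly two adjacent ones. Note also that a member of $\cH_j$ that meets $C$ contains a vertex of $C$, and that this vertex is not in $V_j$.

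If $V_j$ contains all four vertices, it follows that $C\subseteq Q_j\subseteq P_j$. Otherwise, say that $V_j$ contains the two left vertices. Then $P_j\cap C$ is $C$ without its last column. A member of $\cH_j$ that meets $C$ contains one of the right vertices, and hence both, since $C$ is not special. It therefore spans the full height of $C$. So $P_j\cap C$ and $Q_j\cap C$ consist of full columns of $C$. In both cases, $C$ contains no corner of $P_j$ or $Q_j$.

Inside a special cell, $P_j$ is a union of at most four boxes, and at most four members of $\cH_j$ are removed from it. A Boolean combination of eight boxes has at most $16^2$ corners. Since $|\cH_j|\le\mu_4(j)+|\cS|$, we obtain
\[
\sigma(s_j)\le512\big(\mu_3(j)+4\mu_4(j)+4|\cS|\big)+\mu_4(j)+|\cS|\le2049\,\eta\,\sigma(s)+O(L).
\]
As $2049\,\eta<1/4$, this completes the proof of~(ii).

\medskip\noindent\textbf{Step 5: the loss.}
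Let $R\in\cI$ belong neither to $\cJ$ nor to any $\cI_j$. It is disjoint from all members of $\cH\cup\cJ$, so it is not contained in any $P_j$. Two neighboring pixels lie in a common cell, so they cannot belong to different sets $P_j$. Hence $R$ has a pixel $z$ outside $\bigcup_jP_j$.

If $R$ meets a column of $G$, we can move $z$ horizontally within $R$ to the column of one of its anchors. This only shrinks $N(z)$, so $z$ stays outside $\bigcup_jP_j$. We do the same for rows. Now let $A$ be the piece containing $z$. It is not pinned.

If $A$ is fat, it contains an anchor of $z$. It then belongs to no group, so $A\in\cS$. Thus $R$ either meets a box of $\cS\cap\cT$, or is itself a member of $(\cS\cap\cI')\setminus\cJ$. By Step~2, all such rectangles together weigh at most
\[
O(W/L)+|\cS|\cdot W/L^2+O(W^{\mathrm{hv}}/K)=O(W/L+W^{\mathrm{hv}}/K).
\]

If $A$ is not fat, it lies in a strip, say a vertical one. Then $z$ is not in a column of $G$. By the choice of $z$, $R$ meets no column of $G$, so $R$ lies in the same strip. Only $O(L^2)$ strips contain a piece, so all such rectangles together weigh $O(L^2\theta)$. This proves~(iii).
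\end{proof}

\section{Algorithm Outline}\label{sec:outline}

The dynamic program takes a family $\cC$ of sub-instances containing $s^*$, together with two numbers $M$ and $b$. Call a decomposition \emph{admissible} if $|\cJ|\le b$ and it has at most $q$ sub-instances, all of them in $\cC$.

Set $D_0[s]=\emptyset$ for all $s\in\cC$. For $d=1,\dots,M$, let $D_d[s]$ be a heaviest set of the form
\[
\cJ\cup D_{d-1}[s_1]\cup\dots\cup D_{d-1}[s_p],
\]
taken over all admissible decompositions $(\cJ;s_1,\dots,s_p)$ of $s$. The output is $D_M[s^*]$. By induction, $D_d[s]$ is an independent subset of $\cR(s)$. The running time is $M\,|\cC|^{q+1}\,n^{O(b+1)}$.

As in~\cite{AW13,CE16}, the analysis only has to exhibit one good run of the recursion.

\begin{definition}
A \emph{partitioning tree} is a rooted tree in which each node $v$ carries a sub-instance $s_v\in\cC$ and a set $\cJ_v\subseteq\cR$. The root carries $s^*$. For every $v$, the set $\cJ_v$ and the sub-instances of the children of $v$ form an admissible decomposition of $s_v$. The \emph{value} of the tree is $\sum_vw(\cJ_v)$.
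\end{definition}

\begin{observation}\label{obs:tree}
If all nodes of a partitioning tree have depth less than $M$, then the output weighs at least the value of the tree.
\end{observation}

\begin{proof}
By induction from the leaves, if $v$ has depth $t$, then $w(D_{M-t}[s_v])$ is at least the sum of $w(\cJ_u)$ over the nodes $u$ in the subtree of $v$.
\end{proof}

\section{A QPTAS with Running Time $n^{O((\log\log n)^2/\eps)}$}\label{sec:qptas}

We prove a slightly stronger statement, in which the exponent depends on the cardinality of an optimal solution.

\begin{theorem}\label{thm:k}
Suppose we are given an integer $k\le n$ such that some optimal solution has at most $k$ rectangles. Let $M=2^h$ be the least power of two with $M\ge4$ and $M>\log k$, and let $\lambda=\log(M/\eps)$. Then an independent set of weight at least $(1-\eps)\opt$ can be found deterministically in time $n^{O(h\lambda/\eps)}$.
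\end{theorem}

Theorem~\ref{thm:main} is the case $k=n$. For unit weights, a valid $k=O(\opt)$ can be computed by~\cite{Mit21}. So Theorem~\ref{thm:k} also improves the refined bound $n^{O((\log\log\opt/\eps)^4)}$ of~\cite{CE16}.

The grids come from the following weighted version of the accurate grids of~\cite{CE16}. Its proof is in Appendix~\ref{app:coarsen}.

\begin{claim}\label{claim:coarsen}
There is a deterministic polynomial-time procedure $\Coarsen(s,G,\rho)$ that, given a sub-instance $s$ aligned with $G$ and a number $\rho\ge1$, returns a grid $G'\subseteq G$ such that:
\begin{itemize}
\item $G'$ has size $O(\rho\log^2n+\sigma(s))$, and $s$ is aligned with $G'$;
\item if a strip of $G'$ is not a strip of $G$, then every independent subset of $\cR(s)$ contained in it weighs at most $\opt(s)/\rho$.
\end{itemize}
\end{claim}

\subsection{Parameter Setting}

Let $c$ and $q$ be the constants of Theorem~\ref{thm:partition}. Set
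\[
\Lambda=\left\lceil\frac{3c(h+2)}\eps\right\rceil,\qquad
K=\left\lceil\frac{3c\,(2\log(\Lambda M)+1)}\eps\right\rceil,
\]
and for $0\le i\le h$ set
\[
\tau_i=2^{h-i},\qquad\rho_i=q^{\tau_i}\left\lceil\frac{3ch\Lambda^2M^3}\eps\right\rceil.
\]
Then $\Lambda\ge4c$ and $K\ge2c$. Also $h\le\lambda$, $\Lambda=O(h/\eps)$, $K=O(\lambda/\eps)$ and $\log\rho_i=O(\tau_i+\lambda)$.

For an integer $0\le t\le M$, let its \emph{level} $\ell(t)$ be the least $i$ such that $\tau_i$ divides $t$. Nodes of depth $t$ will have complexity $O(L_t)$, where
\[
L_t=\Lambda\cdot\min_{t\le u\le M}2^{\ell(u)+u-t}.
\]
Thus $L_t$ falls geometrically just before each depth of low level. This takes the place of the cleanup phases of~\cite{CE16}.

\begin{observation}\label{obs:schedule}
We have $\Lambda\le L_t\le\Lambda2^{\ell(t)}\le\Lambda M$ and $L_t\le2L_{t+1}$. Moreover, $\sum_{t=1}^M1/L_t\le(h+2)/\Lambda$.
\end{observation}

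\begin{proof}
The first inequalities follow directly from the definition. Among $1,\dots,M$, one integer has level $0$, and $2^{i-1}$ integers have level $i$ for each $1\le i\le h$. Therefore
\[
\sum_{t=1}^M\frac1{L_t}\le\frac1\Lambda\sum_{u=1}^M2^{-\ell(u)}\sum_{t\le u}2^{t-u}\le\frac2\Lambda\left(1+\frac h2\right).\qedhere
\]
\end{proof}

\subsection{The Algorithm}

Let $G_0$ be the grid of all columns and rows. It has no strips, and every sub-instance is aligned with it.

\begin{definition}
A \emph{chain} is a sequence $(s^1,\dots,s^h)$ of sub-instances, with associated grids $G_1,\dots,G_h$, such that for each $1\le i\le h$:
\begin{itemize}
\item $s^i$ is aligned with $G_{i-1}$, has complexity at most $2c\Lambda2^i$, and has at most $2cK$ pinned rectangles;
\item $G_i=\Coarsen(s^i,G_{i-1},\rho_i)$.
\end{itemize}
\end{definition}

The algorithm lists all chains and lets $\cC$ be the set of their last members. Since $(s^*,\dots,s^*)$ is a chain, $s^*\in\cC$. It then runs the dynamic program of Section~\ref{sec:outline} with $b=cK$.

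To bound the running time, let $g_i$ be the largest possible size of $G_i$. Then $\log g_0=O(\log n)$, and Claim~\ref{claim:coarsen} gives $\log g_i=O(\tau_i+\lambda+\log\log n)$ for $i\ge1$. By Claim~\ref{claim:align}(c), once $G_{i-1}$ is fixed, there are $g_{i-1}^{O(\Lambda2^i)}\,n^{O(K)}$ choices for $s^i$, and they can be listed within that time. Since $2^i\tau_{i-1}=2M$, the logarithm of the number of chains is
\[
O\big(\Lambda\log n+\Lambda M(h+\lambda+\log\log n)+hK\log n\big).
\]
We have $4\le M\le2\log n$. As $x/\log x$ increases for $x\ge4$, this also gives $M\log\log n\le2h\log n$. The expression above is therefore $O(\eps^{-1}h\lambda\log n)$, and the whole algorithm takes time $n^{O(h\lambda/\eps)}$.

\subsection{Analysis}

Fix an optimal solution $\cI$ with $|\cI|\le k$. We build a partitioning tree from the top down. For a node $v$, write $\cI_v=\cI\cap\cR(s_v)$. If $v$ has depth $t$, let $v^i$ be its ancestor at depth $\tau_i\lfloor t/\tau_i\rfloor$, for $1\le i\le h$. In particular $v^h=v$. Every node $v$ of depth $t$ will satisfy the following invariants.
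\begin{enumerate}
\item[(I1)] $1\le|\cI_v|\le k/2^t$. Hence $t<M$.
\item[(I2)] $\sigma(s_v)\le2cL_t$, and $s_v$ has at most $2cK$ pinned rectangles.
\item[(I3)] $(s_{v^1},\dots,s_{v^h})$ is a chain. Hence $s_v\in\cC$.
\end{enumerate}
They hold at the root.

\paragraph{Constructing the tree.}
Let $v$ be a node of depth $t$ that satisfies the invariants, and let $G_0\supseteq G_1\supseteq\dots\supseteq G_h$ be the grids of its chain. Then $s_v$ is aligned with $G_h$.

Since $G_0$ has no strips, every strip of $G_h$ is, for some $i\ge1$, a strip of $G_i$ that is not a strip of $G_{i-1}$. Since $\cI_v\subseteq\cR(s_{v^i})$, Claim~\ref{claim:coarsen} shows that the members of $\cI_v$ contained in any one strip of $G_h$ weigh at most
\[
\theta_v=\sum_{i=1}^h\frac{\opt(s_{v^i})}{\rho_i}.
\]
Furthermore, $\sigma(s_v)\le2cL_t\le4cL_{t+1}\le L_{t+1}^2$ and $2cK\le K^2$. So we may apply Theorem~\ref{thm:partition} to $s_v$, $G_h$ and $\cI_v$, with parameters $L_{t+1}$, $K$ and $\theta_v$. Let $\cJ_v$ be the resulting set $\cJ$. We give $v$ one child for each resulting sub-instance $s_j$ with $\cI_j\neq\emptyset$.

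Let $u$ be such a child. Invariant (I1) follows from part~(i) of the theorem. Invariant (I2) follows from part~(ii), since
\[
\sigma(s_u)\le\frac{2cL_t}4+cL_{t+1}\le2cL_{t+1},
\]
and since $s_u$ has at most $cK+cK$ pinned rectangles.

For (I3), let $\ell=\ell(t+1)$. As $0<t+1<M$, we have $\ell\ge1$. For $i<\ell$ we have $u^i=v^i$, so these members of the chain and their grids are unchanged. For $i\ge\ell$ we have $u^i=u$, and $\sigma(s_u)\le2c\Lambda2^{\ell}\le2c\Lambda2^i$. The sub-instance $s_u$ is aligned with $G_h$, and hence with $G_{\ell-1}$. Each later call to $\Coarsen$ returns a grid with which $s_u$ is again aligned. This proves (I3).

We have thus built a partitioning tree in which all nodes have depth less than $M$.

\paragraph{Bounding the loss.}
Let $t(v)$ be the depth of $v$, and let $W_v^{\mathrm{hv}}$ be the weight of the rectangles that are heavy at $v$. Summing part~(iii) of Theorem~\ref{thm:partition} over all nodes shows that the value of the tree falls short of $\opt$ by at most
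\begin{equation}\label{eq:loss}
c\sum_v\frac{w(\cI_v)}{L_{t(v)+1}}\;+\;\frac cK\sum_vW_v^{\mathrm{hv}}\;+\;c\,\Lambda^2M^2\sum_v\theta_v .
\end{equation}
Nodes of equal depth have disjoint free spaces. So at each depth,
\begin{equation}\label{eq:disjoint}
\sum_vw(\cI_v)\le\sum_v\opt(s_v)\le\opt.
\end{equation}

By~\eqref{eq:disjoint} and Observation~\ref{obs:schedule}, the first term of~\eqref{eq:loss} is at most $c(h+2)\opt/\Lambda\le\eps\,\opt/3$.

For the second term, fix $R\in\cI$. The nodes $v$ with $R\in\cI_v$ form a path from the root, and $w(\cI_v)$ at least halves at each step of this path. If $R$ is heavy at $v$, then
\[
w(R)\le w(\cI_v)\le(\Lambda M)^2\,w(R).
\]
So $R$ is heavy at no more than $2\log(\Lambda M)+1$ nodes. The second term is therefore at most $c\,(2\log(\Lambda M)+1)\,\opt/K\le\eps\,\opt/3$.

For the third term, fix $i$. A node $u$ equals $v^i$ only for descendants $v$ fewer than $\tau_i$ generations below it, and there are at most $q^{\tau_i}$ of these. By~\eqref{eq:disjoint}, the sum of $\opt(s_u)$ over all nodes $u$ is at most $M\cdot\opt$. The third term is therefore at most
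\[
c\,\Lambda^2M^2\sum_{i=1}^h\frac{q^{\tau_i}M\cdot\opt}{\rho_i}\le\frac{\eps\,\opt}3 .
\]

The tree has value at least $(1-\eps)\opt$. By Observation~\ref{obs:tree}, the output of the algorithm weighs at least as much. This proves Theorem~\ref{thm:k}, and with it Theorem~\ref{thm:main}.

\appendix

\section{Proofs Omitted from Section~\ref{sec:prelims}}\label{app:prelims}

\subsection*{Proof of Claim~\ref{claim:align}}

(a) A pixel $p\notin P$ lies in a $G$-box disjoint from $P$. This box contains all anchors of $p$, so $p\notin\st(V)$. Hence $\st(V)\subseteq P$.

Now let $p$ be any pixel outside $\st(V)$. The smallest box containing $N(p)$ is a $G$-box containing $p$, and all its pixels have their anchors in $N(p)$. So this box is disjoint from $\st(V)$. Hence $\st(V)$ is aligned with $G$.

(b) Let $X_P$ consist of $1$, $m$, and the columns of the pixels outside $P$ that have a horizontal neighbor in $P$. Define $Y_P$ symmetrically, and let $G_P=(X_P,Y_P)$.

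Every maximal box in $B\setminus P$ is a $G_P$-box, so $P$ is aligned with every grid containing $G_P$. Conversely, suppose that $P$ is aligned with $G$. A pixel outside $P$ with a horizontal neighbor in $P$ lies in an extreme column of a $G$-box, so its column belongs to $G$. The same holds for rows, so $G_P\subseteq G$.

Columns $x$ and $x+1$ of $P$ agree in the first row. They therefore differ somewhere if and only if $P$ has a corner of the form $(x,y)$. This gives $|X_P|\le2\kappa(P)+2$, and likewise for $Y_P$.

(c) Let $P$ be aligned with $G=(X,Y)$, and let $(x,y)$ be a corner of $P$. By the proof of~(b), one of $x,x+1$ lies in $X$, and one of $y,y+1$ lies in $Y$. So there are at most $4g^2$ possible positions for a corner. At each of them, $\partial P$ has four possible nonzero values. These values determine $P$, because
\[
1_P(x,y)=\sum_{x'<x,\;y'<y}\partial P(x',y').
\]
It remains to list all choices of at most $z$ positions with values, and to keep those that define a region aligned with $G$. \qed

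\section{Proofs Omitted from Section~\ref{sec:partitions}}\label{app:tiles}

\subsection*{Proof of Lemma~\ref{lem:tiles}}

A \emph{run} of a region $A$ is a maximal interval of pixels of $A$ within one column. A \emph{tile} of $A$ is a maximal box formed by runs that occupy the same rows in consecutive columns. The tiles partition $A$.

We first show that $A$ has at most $\kappa(A)$ tiles. Consider a tile with first column $x+1$ and rows $[a,b]$, and put $d(y)=1_A(x+1,y)-1_A(x,y)$. Then $d(a-1)\le0\le d(a)$. If $d$ were constant on $[a-1,b+1]$, it would vanish there, and the tile would extend to column $x$. So $A$ has a corner $(x,y)$ with $a-1\le y\le b$. For different runs in column $x+1$, the ranges $[a-1,b]$ are disjoint. Hence different tiles yield different corners.

For $\mathcal X\subseteq\cI$, let $\cT(\mathcal X)$ be the set of tiles of $Q\setminus\bigcup\mathcal X$. Since $\partial$ is linear and a box has four corners,
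\[
|\cT(\mathcal X)|\le\kappa(Q)+4|\mathcal X|\le r+4|\mathcal X|.
\]
Form $\cI'$ by including each $R\in\cI$ independently with probability $p_R=\min\{1,r\,w(R)/W\}$. Form $\cI''$ by keeping each member of $\cI'$ independently with probability $1/2$. Both sets have expected size at most $r$.

Fix a box $T$, and suppose that $T\in\cT(\cI')$. At most four members of $\cI'$ have a side on one of the four lines bounding $T$. We claim that $T\in\cT(\cI'')$ whenever these members are all kept. Let $A'=Q\setminus\bigcup\cI'$ and $A''=Q\setminus\bigcup\cI''$, so that $A'\subseteq A''$. A member of $\cI'$ that covers a horizontal or vertical neighbor of $T$ is disjoint from $T$, so it has a side on a bounding line and is kept. Thus $A'$ and $A''$ agree on $T$ and on these neighbors, and the columns of $T$ are runs of $A''$. If a neighboring column had a run of $A''$ in the same rows, it would also be a run of $A'$, contradicting the maximality of $T$. This proves the claim, and so
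\[
\Pr[T\in\cT(\cI')]\le16\,\Pr[T\in\cT(\cI')\cap\cT(\cI'')].
\]

If $T$ meets a rectangle $R\in\cI$ with $p_R=1$, the left-hand side is $0$. Otherwise, condition on a value of $\cI''$ with $T\in\cT(\cI'')$. No rectangle $R\in\cI$ that meets $T$ is in $\cI''$. Each of them is in $\cI'$ independently, with conditional probability
\[
\frac{p_R/2}{1-p_R/2}\ge\frac{r\,w(R)}{2W}.
\]
For $T$ to belong to $\cT(\cI')$, none of them may be in $\cI'$. In both cases,
\[
\Pr[T\in\cT(\cI')]\le16\,e^{-rw_T/(2W)}\,\Pr[T\in\cT(\cI'')].
\]
Since $z^2e^{-z/2}\le3$ for all $z\ge0$, summing over all boxes $T$ gives
\[
\mathbb E\Big[\sum_{T\in\cT(\cI')}w_T^2\Big]\le48\,\frac{W^2}{r^2}\;\mathbb E\,|\cT(\cI'')|\le240\,\frac{W^2}r .
\]
By Markov's inequality, with positive probability both this sum and $|\cI'|$ are at most three times their expectations. Take such a set $\cI'$ and let $\cT=\cT(\cI')$. \qed

\section{Proofs Omitted from Section~\ref{sec:qptas}}\label{app:coarsen}

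\subsection*{Proof of Claim~\ref{claim:coarsen}}

Let $s=(P,\cH)$ and $G=(X,Y)$. We describe how the columns of $G'$ are chosen; the rows are chosen in the same way.

Let $a$ be the weight of the solution that $\cA$ finds for $\cR(s)$, so that $\opt(s)/\alpha\le a\le\opt(s)$. For columns $x<x'$, call the open interval $(x,x')$ \emph{full} if $\cA$ returns weight greater than $a/(\alpha\rho)$ on the rectangles of $\cR(s)$ lying strictly between these columns. If $(x,x')$ is not full, every independent set of these rectangles weighs at most $a/\rho\le\opt(s)/\rho$.

Select columns $1$ and $m$, and start with $x=1$. Find the least $x'\in X$ with $x'>x$ such that $(x,x')$ is full. Select $x'$ and its predecessor in $X$, set $x=x'$, and repeat. Stop when no such $x'$ exists. Every nonempty gap between consecutive selected columns is either not full or a strip of $G$.

The full intervals found are pairwise disjoint, so the solutions that $\cA$ finds in them form a single independent set. Hence there are at most $\alpha\rho\,\opt(s)/a\le\alpha^2\rho$ such intervals, and none at all if $a=0$.

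Finally, add the columns of $G_P$, which lie in $X$ by Claim~\ref{claim:align}(b). For each pinned rectangle, also add one column of $X$ that meets it. This adds at most $2\sigma(s)+2$ columns and, together with the corresponding rows, makes $s$ aligned with $G'$. Since all added columns belong to $X$, no strip of $G$ is subdivided. So every vertical strip of $G'$ is either a strip of $G$ or lies in an interval that is not full. \qed

\end{document}
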